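# A Scheme for Deterministic *N*-photon State Generation with Square-Root Loss Scaling in χ⁽²⁾ Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract**. Cascaded photon-number doubling has been proposed for generating *N*-photon states on lithium niobate on insulator chips. We show that, once intrinsic loss is counted, it needs a quality factor proportional to *N*, and we propose a scheme that needs only $\sqrt N$. Its building block is a photon-number adding unit (PAU), a composite pulse that down-converts an entire *n*-photon Fock state with error $O(1/n)$. Starting from one photon and using ideal linear control, without measurement, it yields Fock and NOON states whose lossless fidelity tends to one. For Fock states, the loss exponent is within a factor of seven of a bound that holds for all number-conserving controls. When squeezing is also allowed, we find the optimal trade-off between loss and intracavity photon number, with GHZ and cluster states as examples.

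States with a large and definite photon number are a resource for precision measurement[1] and one-way quantum computation.[2] They are hard to prepare because photons interact weakly. Light must remain in a nonlinear medium for a long time, and the loss of one photon during that time spoils the state. The size a source can reach is therefore set by how its total loss grows with the photon number *N*.

Langford et al. proposed cascading deterministic photon doublers.[3] Liu et al. developed this into a lithium niobate on insulator (LNOI) design, a tree of $N-1$ photon-number doubling units (PDUs), which they analyzed without intrinsic loss.[4] Converting many pump photons at once is harder, since quantum fluctuations prevent complete depletion.[5] Niu et al. overcame this by amplitude amplification, but they need nonlinear sign gates as an additional resource.[6] Adding photons one at a time[7, 8] and recent circuits of depth $N^{1/4}$[9, 10] incur a loss that grows at least linearly in *N*. The best scaling we know of belongs to the Kerr lens of Li et al., whose duration falls as $N^{-1/2}$.[11] Its simulated lossless fidelity is 73% at $N=10^4$ and decreases with *N*. Moreover, the Kerr constant that a detuned χ⁽²⁾ ring can supply to *N* photons itself falls as $N^{-1/2}$, which cancels the speed-up.

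Here, we propose a χ⁽²⁾ scheme in which the loss grows as $\sqrt N$ and the remaining error vanishes at large *N*. All photons share one ring, so stimulated emission makes each stage faster than the one before. We also prove that this scaling cannot be improved with number-conserving control.

We describe each ring by the three-mode interaction used in Ref. 4,

$$\hat H/\hbar=\xi(\hat L+\hat L^\dagger)+\Delta\,\hat n_i,\qquad \hat L=\hat a_p^\dagger\hat a_s\hat a_i , \tag{1}$$

where $p,s,i$ label the pump, signal and idler, ξ is the single-photon coupling and Δ is an adjustable detuning. Number states are written $|n_p,n_s,n_i\rangle$. The signal, idler and storage modes, near frequency ω, lose photons at the rate $\gamma=\omega/Q$, where *Q* is the intrinsic quality factor. With the same *Q*, the pump decays at 2γ. The loss rate of a ring is then $\gamma\hat E$, with

$$\hat E=2\hat n_p+\hat n_s+\hat n_i,\qquad [\hat E,\hat H]=0. \tag{2}$$

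The input is one photon. The controls are linear and conserve photon number: phase shifts, beam splitters, switchable couplers[12] and laser-driven frequency conversion. We treat them as lossless and arbitrarily fast, for the PDU tree as well as for our scheme.

Let $\eta_N$ be the probability that no photon is lost and at least *N* photons are present at the end. In a PDU tree, a ring never holds more than one pump photon or one signal–idler pair. For every circuit with this property (see supplemental material A),

$$\eta_N\le\exp[-2(N-1)\,\mathrm{arsinh}(\gamma/\xi)]. \tag{3}$$

The case $N=2$ is analogous to the cavity-QED limit of Goto et al.[13] A tree cannot replace a lost photon, so Eq. (3) also bounds its fidelity. Holding the fidelity fixed thus requires $Q\propto N$.

The PAU escapes this restriction. It performs

$$|n,m,0\rangle\;\longrightarrow\;|0,n+m,n\rangle, \tag{4}$$

adding *n* photons to the signal and keeping a copy of the addend in the idler. For $n=1$ this is an exact two-level transfer of duration $\pi/(2\xi\sqrt{m+1})$. When *n* is comparable to *m*, a plain resonant pulse squeezes the quantum fluctuations and leaves an error that does not vanish with *n*. We remove this error with a composite pulse, an idea that originates in magnetic resonance.[14] The conversion is halted part-way while the fluctuations rotate by a quarter period, so that the squeezing acquired before and after the halt cancels.

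To specify the pulse, put $\mu=m/n$, measure time as $\tau=\xi\sqrt n\,t$, and define

$$f(z)=z(1-z)(\mu+z),\qquad W(z)=f'^2-2ff''=\mu^2+6\mu z^2+4(1-\mu)z^3-3z^4 . \tag{5}$$

Here *z* is the converted fraction of the pump. Since $W'=12f$, *W* rises from $\mu^2$ to $(1+\mu)^2$ on $[0,1]$. There is therefore a unique $z_0\in(0,1)$ with

$$W(z_0)=\mu(1+\mu). \tag{6}$$

With the subscript 0 denoting values at $z_0$, the pulse has three segments:

1. Evolve at $\Delta=0$ for $\tau_1=\int_0^{z_0}dz/(2\sqrt f)$.
2. Apply $e^{i\pi\hat n_i/2}$, evolve at $\Delta=-\xi\sqrt n\,f_0'/\sqrt{f_0}$ for $\tau_2=(\pi/2)\sqrt{f_0/W_0}$, and apply $e^{-i\pi\hat n_i/2}$.
3. Evolve at $\Delta=0$ for $\tau_3=\int_{z_0}^1dz/(2\sqrt f)$.

For $1/2\le\mu\le1$, the lossless fidelity of Eq. (4) obeys

$$F_{\rm PAU}\ge1-C/n \tag{7}$$

(see supplemental material B). Throughout, *C* denotes an absolute constant that may change from line to line.

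After each PAU, any residual pump light is discarded without being measured. The signal is then converted to the pump frequency and the idler to the signal frequency. One round gives

$$|n,m,0\rangle\to|n+m,n,0\rangle, \tag{8}$$

so the photon number follows the Fibonacci recursion. We build two starting blocks of about $N^{1/4}$ photons by exact single-photon additions and then apply $O(\log N)$ rounds. At most one extra single-photon addition per round is needed to reach any prescribed *N*. The circuit uses one nonlinear ring and one storage mode, together with the linear controls. For every *Q* and all sufficiently large *N*, its output has fidelity

$$F_N\ge\left(1-CN^{-1/4}\right)\exp\!\left(-35\sqrt N\,\gamma/\xi\right) \tag{9}$$

with the Fock state $|N\rangle$ (see supplemental material C). The loss of stored photons is included. If *N* is a Fibonacci number, 35 can be replaced by 23.

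No circuit with these resources scales better. For any number of rings and any number-conserving linear control, even with lossless storage (see supplemental material A),

$$\eta_N\le\exp\left[-2\sum_{k=1}^{N-1}\mathrm{arsinh}\frac{3\sqrt3\,\gamma}{4\xi\sqrt{k+7}}\right]=\exp\left[-(3\sqrt3-o(1))\sqrt N\,\frac{\gamma}{\xi}\right]. \tag{10}$$

The last form holds as $N\to\infty$ with $\gamma/\xi$ bounded. The exponents in Eqs. (9) and (10) differ by less than a factor of seven. Among sources that succeed only when no photon is lost, $Q\propto\sqrt N$ is thus both necessary and sufficient for a fixed fidelity. Equivalently, the reachable photon number grows as $Q^2$, compared with *Q* for the tree.

Entangled states follow with the same scaling. We split the input photon between two copies of the circuit, and let their last additions share an idler output, so that the idler carries no which-path information.[15] This produces

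$$|{\rm NOON}\rangle=(|N,0\rangle+|0,N\rangle)/\sqrt2, \tag{11}$$

and Eq. (9) holds with a larger constant in the exponent (see supplemental material D). Equation (11) is the *N*-photon GHZ state of the path qubit. If each path is divided equally among *M* ports, the photons occupy distinct ports with probability at least $1-N^2/2M$ and can be measured individually, although the occupied ports are random.

The Fock, GHZ and cluster states of Ref. 4 instead have one photon in each of *N* prescribed outputs. For these we add squeezing to the controls. Squeezing is known to raise a nonlinearity faster than it raises loss,[16] and we use the alternating sequence called Hamiltonian amplification,[17] which Tiwari et al. applied to cross-Kerr gates.[18] With squeezing parameter *r*, in the limit of rapid switching, all three families are obtained with

$$1-F\le C_d\,\frac{N\gamma}{\xi\cosh r}, \tag{12}$$

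where $C_d$ depends only on the maximum degree of the cluster graph (see supplemental material E). Each ring then holds $O(\cosh^2r)$ photons. Allowing $O(N)$ photons per ring, as in the PAU cascade, again gives $Q\propto\sqrt N$.

Equation (12) adapts a known technique. What is new is that its trade-off is optimal. Allow arbitrary Gaussian controls, including squeezing and coherent drives, and let $\hat n$ count the photons in a ring after the mean fields are subtracted. Suppose that, in the lossless evolution, every ring satisfies $\langle\hat n^2\rangle\le\bar n\langle\hat n\rangle$ at all times, and the final state has exactly *N* photons with probability at least 0.99. Then the number of photons lost, to first order in γ, is at least

$$\gamma\int dt\sum_{\rm rings}\langle\hat n\rangle\;\ge\;\frac{0.48N-1}{2\sqrt{2\bar n}}\,\frac\gamma\xi \tag{13}$$

(see supplemental material F). This matches Eq. (12), for which $\bar n=O(\cosh^2r)$.

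These results concern scaling, and they do not make present devices deterministic. The design of Ref. 4 corresponds to $\omega/\xi\approx1.64\times10^8$. At an intrinsic *Q* of $10^8$, Eq. (3) limits a single PDU to about 8%, so either scheme needs lower loss or stronger coupling, for example by temporal trapping.[19] The leading exponents $23\sqrt N$ and $2N$ cross near $N=130$. This figure is only indicative, because we have not evaluated the lower-order terms. Real switches will add errors, and the lossless, rapid squeezing behind Eq. (12) is a much stronger assumption than the control needed for Eq. (9).

In conclusion, adding photon numbers in one ring lowers the quality factor needed for deterministic *N*-photon generation from order *N* to order $\sqrt N$. The scheme produces Fock and NOON states without measurement or any nonlinearity other than χ⁽²⁾, and its loss scaling is optimal for number-conserving control. With squeezing, the same scaling extends to GHZ and cluster states of separate photons, and the optimal first-order loss is of order $N\gamma/(\xi\sqrt{\bar n})$. Whether those states can be made with sublinear loss without squeezing remains open.

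*Code, Data, and Materials Availability*

All results are analytical. No experimental or simulated data were used.

*References*

1. V. Giovannetti, S. Lloyd, and L. Maccone, *Nat. Photonics* **5**, 222 (2011).
2. R. Raussendorf and H. J. Briegel, *Phys. Rev. Lett.* **86**, 5188 (2001).
3. N. K. Langford et al., *Nature* **478**, 360 (2011).
4. H.-Y. Liu et al., *Adv. Photon. Nexus* **2**, 016003 (2023).
5. M. Fleischhauer and O. Veits, arXiv:quant-ph/9809089.
6. M. Y. Niu, B. C. Sanders, F. N. C. Wong, and J. H. Shapiro, *Phys. Rev. Lett.* **118**, 123601 (2017).
7. M. Hofheinz et al., *Nature* **454**, 310 (2008).
8. K. T. McCusker and P. G. Kwiat, *Phys. Rev. Lett.* **103**, 163602 (2009).
9. S. Jin et al., arXiv:2602.12156.
10. T. Roy, arXiv:2608.23389.
11. M. Li et al., arXiv:2601.05118.
12. M. Heuck, K. Jacobs, and D. R. Englund, *Phys. Rev. Lett.* **124**, 160501 (2020).
13. H. Goto, S. Mizukami, Y. Tokunaga, and T. Aoki, arXiv:1808.10077.
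14. M. H. Levitt, *Prog. Nucl. Magn. Reson. Spectrosc.* **18**, 61 (1986).
15. X. Y. Zou, L. J. Wang, and L. Mandel, *Phys. Rev. Lett.* **67**, 318 (1991).
16. R. Yanagimoto et al., *Phys. Rev. Lett.* **124**, 240503 (2020).
17. C. Arenz et al., *Quantum* **4**, 271 (2020).
18. A. Tiwari, D. Burgarth, L. Fan, S. Guha, and C. Arenz, arXiv:2412.02909.
19. R. Yanagimoto et al., *Optica* **9**, 1289 (2022).
20. K. Hepp, *Commun. Math. Phys.* **35**, 265 (1974).
21. C. Weedbrook et al., *Rev. Mod. Phys.* **84**, 621 (2012).

## Supplemental Material

### A. Bounds for number-conserving control

Let $\psi=\sum_k\psi_k$ be the unnormalized state given that no photon has been lost, where $\psi_k$ has *k* photons in total. Put $e_k=\langle\psi_k|\sum_{\rm rings}\hat E|\psi_k\rangle$. The controls preserve each $\|\psi_k\|$, so

$$\frac{d}{dt}\|\psi_k\|^2\le j_{k-1}-j_k-\gamma e_k,\qquad |j_k|\le2\xi\Big|\langle\psi_{k+1}|\sum_{\rm rings}\hat L^\dagger|\psi_k\rangle\Big|,$$

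where $j_k$ is the probability current from *k* to $k+1$ and $j_0=0$.

Choose weights $G_1=1$ and $G_{k+1}=e^{2\theta_k}G_k$, with $\theta_k\ge0$ and $\theta_k=0$ for $k\ge N$. Then $S=\sum_kG_k\|\psi_k\|^2$ starts at 1 and satisfies

$$\dot S\le\sum_{k<N}2\sinh\theta_k\sqrt{G_kG_{k+1}}\,|j_k|-\gamma\sum_kG_ke_k. \tag{A1}$$

If $\dot S\le0$ at all times, then $\eta_N\le1/G_N=\exp(-2\sum_k\theta_k)$.

*General circuits.* The operator $\hat L^\dagger$ connects each number state to at most one other, which has the same $E\ge2$. By the arithmetic–geometric mean inequality, its squared matrix element is

$$n_p(n_s+1)(n_i+1)\le\frac{(E+2)^3}{54}\le\frac{E^2(E+14)}{54}\le E^2\,\frac{k+7}{27},$$

where the last step uses $E\le2k$. The Cauchy–Schwarz inequality, applied over number states and rings, gives

$$|j_k|\le2\xi\sqrt{(k+7)/27}\,\sqrt{e_ke_{k+1}}.$$

Take $\sinh\theta_k=3\sqrt3\gamma/(4\xi\sqrt{k+7})$. The *k*th term of the first sum in Eq. (A1) is then at most $\gamma(G_ke_k+G_{k+1}e_{k+1})/2$. Hence $\dot S\le0$, which proves Eq. (10).

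*PDU circuits.* Only the transition $|1,0,0\rangle\leftrightarrow|0,1,1\rangle$ occurs, with matrix element 1 and $E=2$. Let $e_k'$ and $e_k''$ be the contributions of these two ring states to $e_k$. Then $e_k'+e_k''\le e_k$ and $|j_k|\le\xi\sqrt{e_k'e_{k+1}''}$. With $\sinh\theta_k=\gamma/\xi$, the *k*th term is at most $\gamma(G_ke_k'+G_{k+1}e_{k+1}'')$. Again $\dot S\le0$, which proves Eq. (3).

### B. Fidelity of the PAU

We linearize about a classical trajectory and bound the remainder, in the spirit of Ref. 20. All estimates are uniform in $\mu\in[1/2,1]$, where the total scaled duration is bounded.

*Exact equations.* The state stays in the span of $|k\rangle\equiv|n-k,m+k,k\rangle$, $0\le k\le n$, with

$$\hat L^\dagger|k\rangle=\sqrt{(n-k)(m+k+1)(k+1)}\;|k+1\rangle. \tag{B1}$$

Define $\hat\ell=\hat L/n^{3/2}$, $\hat x=\hat\ell+\hat\ell^\dagger$, $\hat y=i(\hat\ell-\hat\ell^\dagger)$ and $\hat z=\hat n_i/n$. These operators have norm $O(1)$. From Eq. (B1),

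$$n[\hat\ell,\hat z]=\hat\ell,\qquad n[\hat\ell,\hat\ell^\dagger]=f'(\hat z)+(1-\hat z)/n. \tag{B2}$$

With $\delta=\Delta/(\xi\sqrt n)$, evolution in τ is generated by $n(\hat x+\delta\hat z)$. The Heisenberg equations are

$$\dot{\hat x}=-\delta\hat y,\qquad \dot{\hat y}=2f'(\hat z)+\delta\hat x+\frac{2(1-\hat z)}n,\qquad \dot{\hat z}=\hat y. \tag{B3}$$

The phase shifts $e^{\pm i\pi\hat n_i/2}$ act as $(\hat x,\hat y)\to(\pm\hat y,\mp\hat x)$.

*Reference trajectory.* Drop the $1/n$ term in Eq. (B3) and start from $(x,y,z)=(0,0,0)$. In segment 1, $x=0$ and $y=2\sqrt{f(z)}$, so the trajectory reaches $(0,y_0,z_0)$ with $y_0=2\sqrt{f_0}$. The first phase shift takes it to $(y_0,0,z_0)$, which is a fixed point at the chosen detuning $\delta_0=-2f_0'/y_0$. The second shift restores $(0,y_0,z_0)$, and segment 3 ends at $(0,0,1)$.

*Linearized motion.* Small deviations obey

$$\dot X=-\delta Y,\qquad \dot Y=2f''(z)Z+\delta X,\qquad \dot Z=Y. \tag{B4}$$

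We follow the initial deviation $(u,v,0)$. On resonance, *X* is constant and $(Y,Z)\propto(2f'(z),y)$ is a solution. Note that $f'(0)=\mu$ and $f'(1)=-(1+\mu)$.

During the halt, $X+\delta_0Z$ is conserved and equals zero. Thus $\ddot Z=-\Omega^2Z$ with $\Omega^2=\delta_0^2-2f_0''=W_0/f_0$. The halt lasts a quarter period and maps $(Y,Z)$ to $(-\Omega Z,Y/\Omega)$. Using $\Omega y_0=2\sqrt{W_0}$, we obtain:

| After | *X* | *Y* | *Z* |
|---|---|---|---|
| segment 1 | $u$ | $f_0'v/\mu$ | $y_0v/(2\mu)$ |
| first shift | $f_0'v/\mu$ | $-u$ | $y_0v/(2\mu)$ |
| halt | $\delta_0u/\Omega$ | $-\sqrt{W_0}\,v/\mu$ | $-u/\Omega$ |
| second shift | $\sqrt{W_0}\,v/\mu$ | $\delta_0u/\Omega$ | $-u/\Omega$ |
| segment 3 | $\sqrt{W_0}\,v/\mu$ | $(1+\mu)u/\sqrt{W_0}$ | $0$ |

Equation (6) makes the two coefficients in the last row equal. For a general initial deviation, therefore,

$$(X+iY)_{\rm out}=i\sqrt{(1+\mu)/\mu}\;(X-iY)_{\rm in}+cZ_{\rm in} \tag{B5}$$

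for some number *c*.

*Remainder.* The Heisenberg operators $(\hat X,\hat Y,\hat Z)=(\hat x-x,\hat y-y,\hat z-z)$ obey Eq. (B4) exactly, apart from a source

$$\hat R=-6\hat Z^2+2(1-\hat z)/n$$

in the *Y* equation. Initially, both $\hat X-i\hat Y=2\hat\ell$ and $\hat Z$ annihilate the input state $|0\rangle$. At the end, $\hat X+i\hat Y=2\hat\ell^\dagger$. The propagator of Eq. (B4) is bounded independently of *n*. Variation of constants and Eq. (B5) then give

$$\|\hat\ell^\dagger\psi_{\rm out}\|\le C\sup_\tau\|\hat R(\tau)|0\rangle\|. \tag{B6}$$

To bound the right side, write $(\hat V_1,\hat V_2,\hat V_3)=(\hat X,\hat Y,\hat Z)$ and set $K(\tau)=\sum_{\alpha,\beta}\|\hat V_\alpha\hat V_\beta|0\rangle\|$. In operator norm,

$$\dot{\hat V}_\alpha=\sum_\beta\hat B_{\alpha\beta}\hat V_\beta+O(1/n).$$

All the $\hat B_{\alpha\beta}$ are bounded, and all are numbers except $\hat B_{23}=2f''(z)-6\hat Z$. Differentiate $\hat V_\alpha\hat V_\beta$ and move $\hat B_{23}$ to the far left. By Eq. (B2), this reordering costs $O(1/n)$. The phase shifts leave *K* unchanged, so

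$$K(\tau)\le K(0)+C\int_0^\tau(K+1/n)\,d\tau'.$$

The value $K(0)$ involves only $|0\rangle,|1\rangle,|2\rangle$, between which the matrix elements of $\hat V_\alpha$ are $O(n^{-1/2})$. Hence $K(0)=O(1/n)$, and Grönwall's inequality gives $K=O(1/n)$ throughout. Equation (B6) now yields $\|\hat L^\dagger\psi_{\rm out}\|^2\le Cn$.

For every $k<n$, the squared coefficient in Eq. (B1) is at least $nm$. Therefore $nm(1-F_{\rm PAU})\le Cn$, which proves Eq. (7).

### C. Fock state generation

Let $\varphi=(1+\sqrt5)/2$, $J=\lfloor\tfrac34\log_\varphi N\rfloor$ and $N_j=\lfloor N\varphi^{j-J}\rfloor$ for $0\le j\le J$. Then $N_J=N$, and $N_0$ is of order $N^{1/4}$. Since $\varphi^2=\varphi+1$,

$$N_{j+1}-N_j-N_{j-1}\in\{0,1\}.$$

Each single-photon addition returns one idler photon, which is converted to the pump frequency and reused. We use this photon to build $|N_0\rangle$, store that block, and build $|N_1\rangle$.

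Round $j=1,\dots,J-1$ applies the PAU to $|N_j,N_{j-1},0\rangle$ while the single photon is stored. If the signal is then one photon short of $N_{j+1}$, we store the idler block and use the single photon for one more addition. When *N* is a Fibonacci number, we take the $N_j$ to be consecutive Fibonacci numbers, which equal $N\varphi^{j-J}+O(1)$, and no extra additions occur.

The fidelity is at least the probability of the branch in which no photon is lost and every discarded mode is empty. By Eq. (2), loss multiplies the probability of each step of this branch by exactly $e^{-\gamma wt}$, where *t* is the duration and *w* is *E* plus the number of stored photons. Hence

$$F_N\ge\Big(1-\sum_jC/N_j\Big)e^{-\gamma\sum wt},\qquad \sum_j1/N_j=O(N^{-1/4}).$$

There are three contributions to $\xi\sum wt$.

*Starting blocks.* These have $w=O(N_1)$ and total duration $O(\sqrt{N_1}/\xi)$. They contribute $O(N^{3/8})$.

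*PAUs.* As $N\to\infty$, $\mu\to1/\varphi$ uniformly over the rounds, and the scaled durations are continuous in μ. At $\mu=1/\varphi$ we have $W_0=\mu(1+\mu)=1$. Substituting $z=\sin^2\theta$ gives

$$\tau_1+\tau_3=\int_0^{\pi/2}\frac{d\theta}{\sqrt{\mu+\sin^2\theta}}\le\left[\frac\pi2\int_0^{\pi/2}\frac{d\theta}{\mu+\sin^2\theta}\right]^{1/2}=\frac\pi2 .$$

Also $W(0.41)>1.02$, so $z_0<0.41$. The function *f* increases on $[0,0.41]$ and $f(0.41)<1/4$, so $\tau_2<\pi/4$. With $w=2N_j+N_{j-1}+1=(\varphi^2+o(1))N_j$, the PAUs contribute at most

$$\frac{3\pi}4(\varphi^2+o(1))\sum_{j<J}\sqrt{N_j}\le\left[\frac{3\pi\varphi^2}{4(\sqrt\varphi-1)}+o(1)\right]\sqrt N\le(22.7+o(1))\sqrt N .$$

*Extra additions.* Each has $w=(\varphi+o(1))N_{j+1}$ and lasts $\pi/(2\xi\sqrt{N_{j+1}})$. Together they contribute at most

$$\left[\frac{\pi\varphi^{3/2}}{2(\sqrt\varphi-1)}+o(1)\right]\sqrt N\le(11.9+o(1))\sqrt N .$$

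For large *N* the total is below $35\sqrt N$, or below $23\sqrt N$ without extra additions. This proves Eq. (9).

### D. NOON state generation

The input photon enters ring 1 or ring 2 with equal amplitudes. Both rings follow the schedule of Sec. C for $N-1$ photons and then perform one further single-photon addition. The empty ring stays in the vacuum.

We modify the last PAU as follows. Ring 1 acts first, while the pump content of ring 2 waits in an additional storage mode. The two idler modes are then swapped, and ring 2 acts.

If ring 1 was occupied, ring 2 receives $|0,0,n\rangle$. Both $\hat L$ and $\hat L^\dagger$ annihilate this state, so the pulse gives it only a phase. If ring 2 was occupied, the swap exchanges two vacua and ring 2 produces the *n* idler photons itself. In both branches the idler block ends in the same mode, so it factors out and can be discarded. Treating the final single-photon addition in the same way removes the reusable photon.

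The waiting adds a time $O(1/(\xi\sqrt N))$ with $w=O(N)$. The success amplitudes $A_1,A_2$ of the two branches thus obey

$$|A_{1,2}|^2\ge(1-CN^{-1/4})\,e^{-C\sqrt N\gamma/\xi}.$$

A fixed phase shift aligns them, and the fidelity with Eq. (11) is at least $(|A_1|+|A_2|)^2/4$.

### E. GHZ and cluster states with squeezing

Write $c=\cosh r$ and $s=\sinh r$. Squeezing each mode before a short interval and unsqueezing it afterwards replaces $\hat a_j$ by $c\,\hat a_j+\sigma_js\,\hat a_j^\dagger$, with $\sigma_j=\pm1$. We set $\Delta=0$ and cycle, with period $t_c$, through the four sign patterns that have $\sigma_p\sigma_s\sigma_i=1$.

Single signs and products of two signs average to zero. The averaged Hamiltonian and loss operator of a ring are therefore

$$\bar H=(c^3+s^3)\hat H,\qquad \bar\Gamma=\gamma\left[(c^2+s^2)\hat E+4s^2\right].$$

A pulse of length $\pi/[2\xi(c^3+s^3)]$ doubles a pump photon. A pulse twice as long changes the sign of $|0,1,1\rangle$ and leaves $|0,0,0\rangle$, $|0,1,0\rangle$ and $|0,0,1\rangle$ unchanged, which is a controlled-Z gate.[3]

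A binary tree of $N-1$ doublings gives $|1\rangle^{\otimes N}$. Two trees, fed by the two paths of one photon, give the GHZ state. A cluster state follows from $|1\rangle^{\otimes N}$ with beam splitters and one controlled-Z gate per edge. For maximum degree *d*, these gates fit into at most $2d-1$ layers. In each case there are $O(N)$ pulses, and the number of idle photons summed over layers is $O(N)$.

Let $\Pi=|\psi\rangle\langle\psi|$ be the ideal state under $\bar H$. Let ρ be the true state in the squeezed frame, and $\mathcal L_\sigma$ its Lindblad generator. Then

$$\frac d{dt}\mathrm{Tr}(\Pi\rho)=\mathrm{Tr}\big[\rho\,(\dot\Pi+\mathcal L_\sigma^\dagger\Pi)\big].$$

Since ψ has bounded photon number, the operators $\mathcal L_\sigma^\dagger\Pi$, $\mathcal L_\sigma^\dagger\dot\Pi$ and $\mathcal L_{\sigma'}^\dagger\mathcal L_\sigma^\dagger\Pi$ are bounded. One integration by parts thus replaces $\mathcal L_\sigma$ by its average, with error $O(t_c)$ at fixed *N* and *r*.

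The averaged Hamiltonian term cancels $\dot\Pi$, and the jump terms are nonnegative. The remaining term is at least $-\|\bar\Gamma_{\rm tot}\psi\|$, where $\bar\Gamma_{\rm tot}$ includes all rings and idle modes.

In ψ each active ring has $E\le2$, so it contributes at most $8\gamma c^2$ for a time of at most $\pi/(\xi c^3)$. Each pulse therefore costs at most $8\pi\gamma/(\xi c)$ in fidelity. The idle photons are not squeezed and cost $O(N\gamma/(\xi c^3))$ in total. Letting $t_c\to0$ proves Eq. (12).

### F. Bound for arbitrary Gaussian control

We assume finitely many modes and finite fourth moments. Define

$$\nu=\min\sum_k\langle\hat D_k^\dagger\hat D_k\rangle ,$$

where the minimum runs over all sets of mode operators related to the physical ones by a Gaussian unitary. Gaussian controls do not change ν, and initially $\nu\le1$.

We use two standard facts.[21] By Williamson's theorem, there is a set with $\langle\hat D_k\rangle=\langle\hat D_j\hat D_k\rangle=0$. By the Bloch–Messiah decomposition, any two sets are related by $\hat D_k\to\cosh r_k\,\hat D_k+\sinh r_k\,\hat D_k^\dagger+\text{const}$, up to number-conserving transformations before and after. Such a map cannot lower the sum for the Williamson set, so that set attains the minimum. In particular, ν is a continuous function of the covariance matrix.

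*Growth rate.* Fix the Williamson set at one instant and put $\hat N_D=\sum_k\hat D_k^\dagger\hat D_k$. The upper right derivative of ν is at most $d\langle\hat N_D\rangle/dt$. The commutator of $\hat N_D$ with any operator of degree at most two has zero mean. We may therefore replace $\hat a_p,\hat a_s,\hat a_i$ in Eq. (1) by their mean-subtracted versions $a,b,c$, whose number operators sum to $\hat n=n_a+n_b+n_c$.

Write $a=\sum_k(u_k\hat D_k+v_k\hat D_k^\dagger)$. Then

$$\tilde a\equiv[a,\hat N_D]=\sum_k(u_k\hat D_k-v_k\hat D_k^\dagger),$$

and $\|\tilde a\psi\|=\|a\psi\|$ because $\langle\hat D_j\hat D_k\rangle=0$. The same holds for $\tilde b$ and $\tilde c$. The contribution of one ring to the growth rate is at most

$$2\xi\left|\langle-\tilde a^\dagger bc+a^\dagger c\,\tilde b+a^\dagger b\,\tilde c\rangle\right| ,$$

where we have used that $[\tilde b,c]$ is a number and $\langle a^\dagger\rangle=0$. Two applications of the Cauchy–Schwarz inequality bound this by

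$$2\xi\sqrt{\langle\hat n\rangle}\,\sqrt{\langle n_bn_c+n_a(n_c+1)+n_a(n_b+1)\rangle}\le2\xi\sqrt{2\langle\hat n\rangle\langle\hat n^2\rangle}.$$

Using $\langle\hat n^2\rangle\le\bar n\langle\hat n\rangle$ and integrating,

$$\nu_{\rm out}-1\le2\sqrt{2\bar n}\;\xi\int dt\sum_{\rm rings}\langle\hat n\rangle. \tag{F1}$$

The derivative of $\langle\hat N_D\rangle$ is linear in the Hamiltonian, so Eq. (F1) also covers the rapid-switching limit of Sec. E.

*Final value.* Apply the Bloch–Messiah decomposition and divide each term by $\cosh^2r_k\ge1$. In some basis $\hat d_k$ of physical modes,

$$\nu_{\rm out}\ge\sum_k\|(\hat d_k+w_k+t_k\hat d_k^\dagger)\psi\|^2,\qquad |t_k|\le1 .$$

Regard the right side as the squared norm of a list of vectors indexed by *k*, and project each vector onto total photon numbers $N-1$, $N$ and $N+1$. Put $U=\sum_k|w_k|^2$ and $T=\sum_k|t_k|^2$. Split $\psi=\psi_N+\psi'$, where $\psi_N$ is the *N*-photon part and $\|\psi_N\|^2=p$.

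The three terms arising from $\psi_N$ are mutually orthogonal, and their total squared norm is at least $p(N+U+T)$. The three projected terms arising from $\psi'$ have squared norms at most $(1-p)(N+2)$, $(1-p)U$ and $(1-p)(N-1+T)$. Their sum therefore has norm at most $3\sqrt{(1-p)(N+U+T)}$. For $p\ge0.99$, the triangle inequality gives

$$\nu_{\rm out}\ge N\left(\sqrt p-3\sqrt{1-p}\right)^2\ge0.48N .$$

Together with Eq. (F1), this proves Eq. (13).
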